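\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{amsthm}
\usepackage{enumerate}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[thrm]{Remark}
\newtheorem{claim}{Claim}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}

\begin{document}

\title[On $\kappa$-pseudocompactness]{On $\kappa$-pseudocompactness and topological embeddings of function spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Tychonoff space is \textit{$\kappa$-pseudocompact} when all of its continuous images in $\RR^\kappa$ are compact. Answering a question of Arhangel'skii, Krupski proved that this property of $X$ can be recovered from the uniform structure of $C_p(X)$. We show that the uniform structure is needed only to recognize pseudocompactness: if $X$ is $\kappa$-pseudocompact, $Y$ is pseudocompact and $C_p(Y)$ embeds topologically in $C_p(X)$, then $Y$ is $\kappa$-pseudocompact. Consequently, a homeomorphism $\varphi:C_p(X)\to C_p(Y)$ transfers $\kappa$-pseudocompactness from $X$ to $Y$ as soon as $\varphi$ is uniformly continuous. If only $\varphi^{-1}$ is uniformly continuous, then $Y$ need not even be $\sigma$-pseudocompact. The same example shows that linear homeomorphisms of function spaces do not preserve $\sigma$-pseudocompactness.
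\end{abstract}

\maketitle

\section{Introduction}
All spaces below are nonempty and Tychonoff, and $\kappa$ is an infinite cardinal. We write $C_p(X)$ for the continuous real-valued functions on $X$ with the topology of pointwise convergence, $C_p^\ast(X)$ for the subspace of bounded functions, and $\|\cdot\|$ for the supremum norm. Following Kennison \cite{Ke}, we say that $X$ is \textit{$\kappa$-pseudocompact} if $f(X)$ is compact whenever $f:X\to\RR^\kappa$ is continuous. The case $\kappa=\omega$ is pseudocompactness, and the property gets stronger as $\kappa$ grows.

By a theorem of Uspenski\u{\i} \cite{U}, uniform homeomorphisms of $C_p$-spaces preserve pseudocompactness. Arbitrary homeomorphisms do not: Gul'ko and Khmyleva \cite{GK} showed that $C_p([0,1])$ and $C_p(\RR)$ are homeomorphic. Arhangel'skii \cite[Question 13]{Ar} asked whether Uspenski\u{\i}'s theorem extends to uncountable $\kappa$, and Krupski \cite{Kr} proved that it does: if $C_p(X)$ and $C_p(Y)$ are uniformly homeomorphic and one of $X$, $Y$ is $\kappa$-pseudocompact, then so is the other. Recently Krupski and Valov \cite{KV} obtained the same conclusion for uniform homeomorphisms of $C_p^\ast$-spaces which, together with their inverses, satisfy a boundedness condition. (A version without this condition was announced in the earlier preprint \cite{V}; we do not use it.)

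Here we show that, once both spaces are known to be pseudocompact, neither uniform continuity nor surjectivity plays any role. Call a set $B\subseteq X$ \textit{relatively $\kappa$-pseudocompact} in $X$ if, for every continuous $f:X\to\RR^\kappa$, the set $f(B)$ is contained in a compact subset of $f(X)$. For $\kappa=\omega$ these are the \textit{bounded} subsets of $X$, i.e.\ the sets on which every $f\in C_p(X)$ is bounded. Our main result reads as follows.

\begin{thrm}\label{main}
Suppose that $C_p^\ast(Y)$ is homeomorphic to a subspace of $C_p(X)$.
\begin{enumerate}[\rm(a)]
\item If $X$ is a countable union of relatively $\kappa$-pseudocompact subsets, then so is $Y$.
\item If $X$ is $\kappa$-pseudocompact and $Y$ is pseudocompact, then $Y$ is $\kappa$-pseudocompact.
\end{enumerate}
\end{thrm}

A map $\psi$ from a set $E\subseteq C_p(X)$ into $C_p(Y)$ is \textit{uniformly continuous} if, given $y\in Y$ and $\varepsilon>0$, one can find a finite $F\subseteq X$ and $\delta>0$ such that $|\psi(f)(y)-\psi(g)(y)|<\varepsilon$ whenever $f,g\in E$ and $|f-g|<\delta$ on $F$. When we speak of a \textit{uniformly continuous homeomorphism}, its inverse is only required to be continuous.

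\begin{cor}\label{onesided}
Let $X$ be $\kappa$-pseudocompact and let $E\subseteq C_p(X)$. Each of the following conditions implies that $Y$ is $\kappa$-pseudocompact.
\begin{enumerate}[\rm(a)]
\item There is a uniformly continuous homeomorphism $\psi$ of $E$ onto $C_p(Y)$.
\item There are a homeomorphism $\psi$ of $E$ onto $C_p^\ast(Y)$ and $m>0$ such that $\|f-g\|<1$ implies $\|\psi(f)-\psi(g)\|\leq m$.
\end{enumerate}
\end{cor}

Part (a) contains Krupski's theorem. Part (b) contains the result of \cite{KV}, whose boundedness condition implies the norm condition above.

Without the pseudocompactness of $Y$, it is natural to hope that the word ``relatively'' can be dropped from Theorem \ref{main}(a). In particular, one would expect $Y$ to be a countable union of $\kappa$-pseudocompact subspaces whenever $X$ is $\kappa$-pseudocompact and $C_p(Y)$ is homeomorphic to $C_p(X)$. The analogous statement for compactness is a theorem of Okunev \cite{O1}. It also holds for $\kappa=\omega$ and normal $Y$, because closed bounded subsets of normal spaces are pseudocompact (cf.\ \cite[Theorem 1.1]{KV}). Our second result refutes it in general, for every $\kappa$. It shows at the same time that the direction of uniform continuity in Corollary \ref{onesided}(a) cannot be reversed.

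\begin{thrm}\label{example}
For every $\kappa$ there are a $\kappa$-pseudocompact space $X$ and a space $Y$ such that:
\begin{enumerate}[\rm(a)]
\item there is a uniformly continuous homeomorphism of $C_p(Y)$ onto $C_p(X)$;
\item $Y$ cannot be covered by $\kappa$ pseudocompact subspaces;
\item $C_p(Y)$ is linearly homeomorphic to $C_p(X')$, where $X'$ is a topological sum of countably many $\kappa$-pseudocompact spaces.
\end{enumerate}
In particular, $\sigma$-pseudocompactness, i.e.\ being a countable union of pseudocompact subspaces, is not preserved by linear homeomorphisms of $C_p$-spaces.
\end{thrm}

The argument in \cite{Kr} combines Gul'ko's supports with a theorem of Retta \cite{Re}: $X$ is $\kappa$-pseudocompact exactly when it is \textit{$G_\kappa$-dense} in $\beta X$, i.e.\ meets every nonempty intersection of at most $\kappa$ open subsets of $\beta X$. Thus $\kappa$-pseudocompactness is the conjunction of pseudocompactness and $G_\kappa$-density in the Hewitt realcompactification $\upsilon X$. We show that the second condition is determined by the topology of $C_p(X)$ for every space $X$ (Proposition \ref{upsilon}). For pseudocompact $X$ we express it in terms of tightness (Proposition \ref{tightness}).

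The proof of Theorem \ref{main} does not use Gul'ko's supports. It applies Okunev's method for $\sigma$-compactness \cite{O1} (see also \cite{O3}) to $\kappa$ functions at a time. The space $Y$ in Theorem \ref{example} draws on two further ideas of Okunev: splitting along a retraction \cite{O2}, and deleting the base point of a $\sigma$-product in order to destroy $\sigma$-pseudocompactness. The homeomorphism in that theorem comes from an explicit, uniformly continuous form of the phenomenon discovered in \cite{GK}.

\section{Results}

Let $\NN=\{1,2,\ldots\}$. We regard $\RR^\kappa$ as a subspace of the cube $Q=[-\infty,\infty]^\kappa$. Using the Stone--Weierstrass theorem, fix a norm-dense set $\mathscr{A}\subseteq C(Q)$ with $|\mathscr{A}|\leq\kappa$. By Urysohn's lemma:
\begin{equation}\label{sep}
\begin{aligned}
&\text{if $F\subseteq Q$ is finite, $q\in Q\setminus F$ and $\delta>0$, then}\\
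&\text{some $a\in\mathscr{A}$ satisfies $a(q)>1$ and $|a|<\delta$ on $F$.}
\end{aligned}
\end{equation}

Let $\varphi:C_p^\ast(Y)\to C_p(X)$ be a continuous map with $\varphi(0)=0$. For $B\subseteq X$ and $n\in\NN$, let $Y(B,n)$ be the set of all $y\in Y$ for which there are $x_1,\ldots,x_n\in B$ such that, for every $g\in C_p^\ast(Y)$,
\begin{equation}\label{support}
\text{if } |\varphi(g)(x_i)|<1/n \text{ for all } i\leq n, \text{ then } |g(y)|\leq 1.
\end{equation}

\begin{lemma}\label{transfer}
If $B$ is relatively $\kappa$-pseudocompact in $X$, then $Y(B,n)$ is relatively $\kappa$-pseudocompact in $Y$.
\end{lemma}
\begin{proof}
Fix a continuous map $f:Y\to\RR^\kappa$. Define a continuous map $e:X\to\RR^{\mathscr{A}}$ by
$$e(x)(a)=\varphi(a\circ f)(x).$$
Since $|\mathscr{A}|\leq\kappa$, there is a compact set $L$ with $e(B)\subseteq L\subseteq e(X)$. The set
$$R=\bigcap_{a\in\mathscr{A}}\Big\{(z_1,\ldots,z_n,q)\in L^n\times Q:\ |a(q)|\leq 1\ \text{ or }\ \max_{i\leq n}|z_i(a)|\geq 1/n\Big\}$$
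is closed in $L^n\times Q$, so its projection $M$ to $Q$ is compact. We check that
$$f(Y(B,n))\subseteq M\subseteq f(Y).$$

If $y\in Y$ and $x_1,\ldots,x_n\in B$ satisfy \eqref{support}, then $(e(x_1),\ldots,e(x_n),f(y))\in R$. This gives the first inclusion.

Now let $q\in M$. As $L\subseteq e(X)$, there are $x_1,\ldots,x_n\in X$ with $(e(x_1),\ldots,e(x_n),q)\in R$. By continuity of $\varphi$ at $0$, there are a finite $F\subseteq Y$ and $\delta>0$ such that $|g|<\delta$ on $F$ implies $|\varphi(g)(x_i)|<1/n$ for all $i\leq n$. If $q\notin f(F)$, then \eqref{sep} provides $a\in\mathscr{A}$ with $a(q)>1$ and $|a\circ f|<\delta$ on $F$. For this $a$ we have $|e(x_i)(a)|<1/n$ for all $i\leq n$, contrary to the definition of $R$. Hence $q\in f(F)\subseteq f(Y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\varphi:C_p^\ast(Y)\to C_p(X)$ be an embedding. After a translation we may assume that $\varphi(0)=0$.

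(a) Finite unions of relatively $\kappa$-pseudocompact sets are relatively $\kappa$-pseudocompact, so $X$ is the union of an increasing sequence $(X_n)$ of such sets. Let $y\in Y$. Since $\varphi^{-1}$ is continuous at $0$, there are a nonempty finite $F\subseteq X$ and $\delta>0$ such that $|\varphi(g)|<\delta$ on $F$ implies $|g(y)|\leq 1$. If $n$ is so large that $F\subseteq X_n$, $|F|\leq n$ and $1/n\leq\delta$, then $y\in Y(X_n,n)$. Thus $Y=\bigcup_n Y(X_n,n)$, and Lemma \ref{transfer} applies.

(b) By (a), every continuous image of $Y$ in $\RR^\kappa$ is $\sigma$-compact. Being also pseudocompact, it is compact.
\end{proof}

For the corollary we need a known fact, whose short proof we include.

\begin{lemma}\label{separable}
If $X$ is pseudocompact, then every separable subspace $S$ of $C_p(X)$ is norm-separable.
\end{lemma}
\begin{proof}
Let $A$ be a countable dense subset of $S$ and let $e:X\to\RR^A$ be the diagonal map. Then $L=e(X)$ is a metrizable compactum. Every $f\in S$ is constant on the fibers of $e$, so $f=\bar f\circ e$ for some $\bar f:L\to\RR$. The graph of $\bar f$ is a continuous image of $X$ in $\RR^A\times\RR$. Hence it is compact, and $\bar f$ is continuous. So $S$ is isometric to a subset of the separable Banach space $C(L)$.
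\end{proof}

\begin{proof}[Proof of Corollary \ref{onesided}]
In view of Theorem \ref{main}(b), it suffices to show that $Y$ is pseudocompact. Otherwise there are a discrete family $\{U_n:n\in\NN\}$ of open subsets of $Y$, points $y_n\in U_n$ and continuous functions $g_n:Y\to[0,1]$ such that $g_n(y_n)=1$ and $g_n$ vanishes outside $U_n$. The formula $T(t)=\sum_n t_ng_n$ defines a continuous map $T:\RR^\NN\to C_p(Y)$.

In case (a) we follow Uspenski\u{\i} \cite{U}. The sets $E_n=\{f\in E:\|f\|\leq n\}$ cover $E$ and are totally bounded in the pointwise uniformity. So are their images under $\psi$. Hence there are numbers $t_n$ with $|\psi(f)(y_n)|<t_n$ for all $f\in E_n$. Then $T(t)\notin\psi(E)$, a contradiction.

In case (b) we use a counting argument from \cite{KV}. The set $C=T(\{0,m+1\}^\NN)$ is an uncountable separable subspace of $C_p^\ast(Y)$, and its distinct elements are at norm distance $m+1$. By Lemma \ref{separable}, the uncountable set $\psi^{-1}(C)$ contains distinct $f,g$ with $\|f-g\|<1$. Then $\|\psi(f)-\psi(g)\|\leq m$, again a contradiction.
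\end{proof}

\begin{rem}
For uncountable $\kappa$, the continuity of $\psi^{-1}$ cannot be omitted from Corollary \ref{onesided}. Restriction is a norm-preserving continuous linear bijection of $C_p([0,\omega_1])$ onto $C_p([0,\omega_1))$, while $[0,\omega_1)$ is homeomorphic to a noncompact subspace of $\RR^{\omega_1}$.
\end{rem}

Theorem \ref{main}(b) can also be explained by a hereditary topological property of $C_p(X)$.

\begin{prop}\label{tightness}
A pseudocompact space $X$ is $\kappa$-pseudocompact if and only if every subspace of $C_p(X)$ of cardinality at most $\kappa$ has countable tightness.
\end{prop}
\begin{proof}
Let $X$ be $\kappa$-pseudocompact and let $A\subseteq C_p(X)$ with $|A|\leq\kappa$. The diagonal map $e:X\to\RR^A$ has a compact image $L$, and $g\mapsto g\circ e$ is a homeomorphism of $C_p(L)$ onto a subspace of $C_p(X)$ containing $A$. Since $L$ is compact, $C_p(L)$ has countable tightness \cite[Theorem II.1.1]{Ar2}. Hence so does $A$.

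Conversely, assume the tightness condition, and suppose that $f:X\to\RR^\kappa$ is continuous and that $q\in Q\setminus f(X)$ lies in the closure of $f(X)$. By \eqref{sep}, the zero function is in the closure of $\{a\circ f:a\in\mathscr{A},\ a(q)>1\}$. So it is in the closure of $\{a\circ f:a\in B\}$ for a countable $B\subseteq\{a\in\mathscr{A}:a(q)>1\}$. The image of $X$ under $(a\circ f)_{a\in B}$ is compact, and therefore contains $(a(q))_{a\in B}$. Thus some $x\in X$ satisfies $a(f(x))>1$ for all $a\in B$, a contradiction.
\end{proof}

The next proof relies on the following theorem of Arhangel'skii \cite{Ar1}: \textit{if $Z$ is realcompact and a function $\Phi:C_p(Z)\to\RR$ agrees on each countable set with some continuous function on $C_p(Z)$, then $\Phi$ is continuous.} We write $f^\upsilon$ for the continuous extension of a function $f$ over the Hewitt realcompactification.

\begin{prop}\label{upsilon}
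If $C_p(X)$ and $C_p(Y)$ are homeomorphic and $X$ is $G_\kappa$-dense in $\upsilon X$, then $Y$ is $G_\kappa$-dense in $\upsilon Y$.
\end{prop}
\begin{proof}
Let $\psi:C_p(X)\to C_p(Y)$ be a homeomorphism with $\psi(0)=0$. Suppose that $U_\alpha$, $\alpha<\kappa$, are open neighborhoods of a point $p\in\upsilon Y$ whose intersection misses $Y$. Define $\Phi:C_p(\upsilon X)\to\RR$ by $\Phi(f^\upsilon)=\psi(f)^\upsilon(p)$. Since $Y$ is $G_\delta$-dense in $\upsilon Y$, on each countable set $\Phi$ agrees with a continuous function $f^\upsilon\mapsto\psi(f)(y)$, where $y\in Y$. Hence $\Phi$ is continuous.

Choose $g_\alpha\in C_p(Y)$ vanishing outside $U_\alpha$, with $g_\alpha^\upsilon(p)=1$. Let $A$ consist of all nonempty finite products of these functions. Then $0$ is in the closure of $A$, and so $0$ is in the closure of $B=\psi^{-1}(A)$. As $|B|\leq\kappa$, for every $z\in\upsilon X$ there is $x\in X$ with $f^\upsilon(z)=f(x)$ for all $f\in B$. It follows that $0$ is in the closure of $\{f^\upsilon:f\in B\}$ in $C_p(\upsilon X)$. But $\Phi$ equals $1$ on this set and $\Phi(0)=0$, a contradiction.
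\end{proof}

We turn to Theorem \ref{example}. For a set $\Gamma$, let $c_0(\Gamma)$ be the space of all $x\in\RR^\Gamma$ such that $\{\gamma:|x_\gamma|\geq\varepsilon\}$ is finite for every $\varepsilon>0$. It carries the topology and the uniformity inherited from $\RR^\Gamma$. We put $c_0=c_0(\NN)$ and $a^+=\max\{a,0\}$. The point of the following lemma is that $\theta$ may be bounded by an arbitrarily small constant.

\begin{lemma}\label{absorb}
Let $\theta:\RR\to\RR$ be odd, strictly increasing and Lipschitz. There is a uniformly continuous homeomorphism $h$ of $\RR\times c_0$ onto $c_0$ such that
\begin{equation}\label{norm}
\tfrac13\max\{|\theta(t)|,\|x\|\}\leq\|h(t,x)\|\leq 3\max\{|\theta(t)|,\|x\|\}
\end{equation}
for all $(t,x)\in\RR\times c_0$.
\end{lemma}
\begin{proof}
For $l\geq 0$ define $S_l:\RR^2\to\RR^2$ by
$$S_l(a,b)=(a+d,b+d),\quad\text{where } d=\min\{(a-b)^+,l\}.$$
The second coordinate of $S_l(a,b)$ lies between $b$ and $\max\{a,b\}$. Since $S_l$ preserves $a-b$, it is a bijection with inverse $(a,b)\mapsto(a-d,b-d)$. The first coordinate of $S_l^{-1}(a,b)$ is
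$$m_l(a,b)=\max\{\min\{a,b\},\,a-l\}.$$
This number lies between $\min\{a,b\}$ and $a$. It equals $a$ if $l=0$, and it equals $\min\{a,b\}$ if $l\geq|a-b|$. Moreover, it is nondecreasing in $b$ and nonincreasing in $l$.

Fix $t\geq 0$ and put $l_k=(t-k)^+$. Given $(u_0,x)\in\RR\times c_0$, define recursively
\begin{equation}\label{forward}
(y_k,u_k)=S_{l_k}(u_{k-1},x_k),\qquad k\in\NN,
\end{equation}
and let $G_t(u_0,x)=y$. For $k\geq t$ the map $S_{l_k}$ is the identity, so $y_{k+1}=u_k=x_k$. Hence $y\in c_0$. The system \eqref{forward} is equivalent to
\begin{equation}\label{backward}
u_{k-1}=m_{l_k}(y_k,u_k),\qquad x_k+y_k=u_{k-1}+u_k,\qquad k\in\NN.
\end{equation}
For a given $y\in c_0$, the system \eqref{backward} has exactly one solution. Indeed, $u_{k-1}=y_k$ for $k\geq t$, the remaining $u_k$ are found by downward recursion, and the second equation then determines $x\in c_0$. Thus $G_t:\RR\times c_0\to c_0$ is a bijection. For all $t\leq N$, where $N\in\NN$, the recursion can be started from $u_{N-1}=y_N$. Therefore $(t,y)\mapsto G_t^{-1}(y)$ is continuous on $[0,\infty)\times c_0$.

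Let $M=\max\{|u_0|,\|x\|\}$. By \eqref{forward} we have $|u_k|\leq\max\{|u_{k-1}|,|x_k|\}$, so $|u_k|\leq M$ for all $k\geq0$. By \eqref{backward} and downward induction, $|u_k|\leq\|y\|$ for all $k\geq0$. The second equation in \eqref{backward} now yields
\begin{equation}\label{normG}
M/3\leq\|y\|\leq 3M.
\end{equation}

Denote by $v(t,y)$ the first coordinate $u_0$ of $G_t^{-1}(y)$. We have $v(0,y)=y_1$. The monotonicity properties of $m_l$ and downward induction show that $v(t,y)$ is nonincreasing in $t$. If $t\geq k+2\|y\|$, then $l_j\geq|y_j-u_j|$ for $j\leq k$, so $u_{j-1}=\min\{y_j,u_j\}$ for these $j$, and hence $v(t,y)\leq y_k$. Since $y\in c_0$, we obtain
$$\lim_{t\to\infty}v(t,y)\leq\inf_k y_k\leq 0.$$
Consequently, the continuous function $t\mapsto v(t,y)-\theta(t)$ is strictly decreasing on $[0,\infty)$, starts at $y_1$ and is eventually negative. It has a zero precisely when $y$ belongs to
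$$H=\{y\in c_0:y_1\geq 0\},$$
and then the zero $\tau(y)$ is unique. The function $\tau$ is continuous on $H$: for $t\geq0$, the conditions $\tau(y)<t$ and $\tau(y)>t$ are equivalent to $v(t,y)<\theta(t)$ and $v(t,y)>\theta(t)$, respectively.

It follows that
$$h(t,x)=G_t(\theta(t),x)$$
is a homeomorphism of $[0,\infty)\times c_0$ onto $H$. Its inverse sends $y$ to $(\tau(y),x)$, where $x$ is the second coordinate of $G_{\tau(y)}^{-1}(y)$. For $t\leq 0$ put $h(t,x)=-h(-t,-x)$. Both formulas give $h(0,x)=(0,x_1,x_2,\ldots)$, so they agree on $\{0\}\times c_0$ and map it onto $H\cap(-H)$. Hence $h$ is a homeomorphism of $\RR\times c_0$ onto $c_0$, and \eqref{norm} follows from \eqref{normG}.

Finally, $(l,a,b)\mapsto S_l(a,b)$ is Lipschitz. By \eqref{forward}, the $k$th coordinate of $h(t,x)$ is a Lipschitz function of $(t,x_1,\ldots,x_k)$ on each of the half-spaces $t\geq 0$ and $t\leq 0$, and thus on $\RR^{k+1}$. So $h$ is uniformly continuous.
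\end{proof}

\begin{prop}\label{power}
For every infinite set $\Gamma$ there is a uniformly continuous homeomorphism of $c_0(\Gamma)^\NN$ onto $c_0(\Gamma)$.
\end{prop}
\begin{proof}
Let $h_n$ be given by Lemma \ref{absorb} for $\theta_n(t)=\frac1n\arctan t$, and let $I=\NN\times\Gamma$. The product map
$$\Psi:\RR^I\times c_0^I\to c_0^I,\qquad \Psi(t,x)_{n,\gamma}=h_n(t_{n,\gamma},x_{n,\gamma}),$$
is a uniformly continuous homeomorphism. Put
$$W=\{x\in c_0^I:(\|x_i\|)_{i\in I}\in c_0(I)\}.$$
By \eqref{norm}, $\Psi(t,x)\in W$ if and only if $x\in W$ and $(\theta_n(t_{n,\gamma}))_{(n,\gamma)\in I}\in c_0(I)$. Since $|\theta_n|<2/n$, the last condition holds if and only if $(t_{n,\gamma})_{\gamma\in\Gamma}\in c_0(\Gamma)$ for each $n$. So $\Psi$ maps $c_0(\Gamma)^\NN\times W$ onto $W$. It remains to note that $W$ is $c_0(I\times\NN)$, which becomes $c_0(\Gamma)$ after relabeling the coordinates.
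\end{proof}

We now construct the space $Y$. Let $\Gamma$ be a set of cardinality $\kappa^+$, let $\Gamma'=\{\gamma':\gamma\in\Gamma\}$ be a disjoint copy of $\Gamma$, and put $\Delta=\Gamma\cup\Gamma'$. Identify the power set $\mathscr{P}(\Delta)$ with the Cantor cube $\{0,1\}^\Delta$. The sets
$$Z_n=\{s\subseteq\Delta:\ s\subseteq\Gamma\ \text{ or }\ |s|\leq n\},\qquad n\in\NN,$$
form an increasing sequence of compact subspaces of this cube. Declare a subset of $Z=\bigcup_n Z_n$ to be open if its trace on each $Z_n$ is open in $Z_n$. As an inductive limit of an increasing sequence of compact Hausdorff spaces, $Z$ is normal and contains each $Z_n$ as a subspace. Put
$$Y=Z\setminus\{\emptyset\}\qquad\text{and}\qquad K=\mathscr{P}(\Gamma)\setminus\{\emptyset\}\subseteq Y.$$

\begin{lemma}\label{K}
The space $K$ is $\kappa$-pseudocompact.
\end{lemma}
\begin{proof}
A continuous real-valued function on a dense subspace of a Cantor cube depends on countably many coordinates \cite[0.2.3]{Ar2}. So for a continuous $f:K\to\RR^\kappa$ there is $J\subseteq\Gamma$ with $|J|\leq\kappa$ such that $f(s)$ depends only on $s\cap J$. Pick $\gamma\in\Gamma\setminus J$. Then $f(K)$ is the image of the compact set $\{s\in K:\gamma\in s\}$.
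\end{proof}

\begin{lemma}\label{finite}
A pseudocompact subspace $P$ of $Y$ contains only finitely many points of the form $\{\gamma'\}$, where $\gamma\in\Gamma$.
\end{lemma}
\begin{proof}
First note that $P\subseteq Z_n$ for some $n$. Otherwise $P$ has an infinite subset meeting each $Z_n$ in a finite set. Such a subset is closed and discrete in the normal space $Z$, so some continuous function on $Z$ is unbounded on $P$.

Suppose that $\{\gamma'\}\in P$ for infinitely many $\gamma$. We choose pairwise disjoint finite sets $s_1,s_2,\ldots$ which are isolated points of $P$. Let $F$ be the union of the sets chosen before step $i$, and take $\gamma'\notin F$ with $\{\gamma'\}\in P$. The family
$$\{s\in P:\gamma'\in s,\ s\cap F=\emptyset\}$$
is nonempty, and its members have at most $n$ elements, as they are not contained in $\Gamma$. Let $s_i$ be a member of the largest size. Then $s_i$ is the only point of $P$ in the open set $\{s:s_i\subseteq s,\ s\cap F=\emptyset\}$, as required.

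Being pairwise disjoint, the sets $s_i$ converge in $Z_n$ to $\emptyset$, which is not in $P$. So they form an infinite clopen discrete subset of $P$. This contradicts pseudocompactness.
\end{proof}

\begin{prop}\label{linear}
The space $C_p(Y)$ is linearly homeomorphic to $C_p(K)\times c_0(\Gamma)^\NN$.
\end{prop}
\begin{proof}
The formula $r(s)=\{\gamma\in\Gamma:\gamma\in s\text{ or }\gamma'\in s\}$ defines a continuous retraction $r:Y\to K$. Hence $g\mapsto(g|_K,\,g-g\circ r)$ is a linear homeomorphism of $C_p(Y)$ onto $C_p(K)\times E_0$, where
$$E_0=\{g\in C_p(Y):g|_K=0\}.$$
Let $D=Y\setminus K$ and $D_n=\{s\in D:|s|=n\}$. The sets $D_n$, $n\in\NN$, partition $D$ and have cardinality $|\Gamma|$. We identify each $g\in\RR^D$ with its extension over $Z$ that vanishes on $\mathscr{P}(\Gamma)$. In this way $E_0$ becomes a subspace of $\RR^D$.

\begin{claim}\label{c1}
A function $g\in\RR^D$ belongs to $E_0$ if and only if it is continuous on $Z$.
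\end{claim}
\begin{proof}
We only have to show that, for $g\in E_0$ and $n\in\NN$, the restriction $g|_{Z_n}$ is continuous at $\emptyset$. If it is not, then for some $\varepsilon>0$ every neighborhood of $\emptyset$ in $Z_n$ contains a point $s$ with $|g(s)|>\varepsilon$. Such points lie in $D$, so they have at most $n$ elements. Thus we can choose pairwise disjoint sets $s_i\in D$ with $|s_i|\leq n$ and $|g(s_i)|>\varepsilon$.

For each $i$, continuity of $g|_{Z_{n+1}}$ at $s_i$ gives $|g(s_i\cup\{\gamma\})|>\varepsilon$ for all but finitely many $\gamma\in\Gamma$. Since $\Gamma$ is uncountable, a single $\gamma$ works for all $i$. But $s_i\cup\{\gamma\}$ converges in $Z_{n+1}$ to the point $\{\gamma\}\in K$, at which $g$ is continuous and equal to $0$. This is a contradiction.
\end{proof}

For $g\in\RR^D$ and a finite set $s\subseteq\Delta$ put
$$\widehat g(s)=\sum_{u\subseteq s}(-1)^{|s\setminus u|}g(u).$$
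The M\"obius inversion formula reads $g(s)=\sum_{u\subseteq s}\widehat g(u)$. Both formulas involve finite sums, and both transformations preserve the functions vanishing on all finite subsets of $\Gamma$. Therefore $g\mapsto\widehat g|_D$ is a linear homeomorphism of $\RR^D$ onto itself.

\begin{claim}\label{c2}
A function $g\in\RR^D$ is continuous on $Z$ if and only if $\widehat g|_{D_n}\in c_0(D_n)$ for every $n$.
\end{claim}
\begin{proof}
Let $g$ be continuous, and suppose that $|\widehat g(s_i)|\geq\varepsilon>0$ for distinct $s_1,s_2,\ldots\in D_n$. By the $\Delta$-system lemma for sets of a fixed finite size, we may assume that $s_i=\rho\cup\{p_i^1,\ldots,p_i^m\}$, where $m\geq 1$ and the points $p_i^j$ are all distinct and lie outside $\rho$. For $w\subseteq\rho$ and $J\subseteq\{1,\ldots,m\}$, the sets $w\cup\{p_i^j:j\in J\}$ converge to $w$ in $Z_n$. Hence
$$\lim_{i\to\infty}\widehat g(s_i)=\sum_{w\subseteq\rho}(-1)^{|\rho\setminus w|}g(w)\sum_{J\subseteq\{1,\ldots,m\}}(-1)^{m-|J|}=0,$$
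a contradiction.

Conversely, assume that $\widehat g|_{D_n}\in c_0(D_n)$ for all $n$. For $u\in D$, let $\chi_u$ be the characteristic function of $\{s\in Z:u\subseteq s\}$. It is continuous and vanishes on $\mathscr{P}(\Gamma)$. On $Z_n$ we have
$$g=\sum_{u\in D_1\cup\ldots\cup D_n}\widehat g(u)\chi_u,$$
and at each point at most $2^n$ terms are nonzero. Given $\varepsilon>0$, only finitely many terms satisfy $|\widehat g(u)|\geq\varepsilon$. Their sum is continuous and differs from $g$ by at most $2^n\varepsilon$ on $Z_n$. So $g$ is continuous on each $Z_n$, and hence on $Z$.
\end{proof}

By Claims \ref{c1} and \ref{c2}, the map $g\mapsto\widehat g|_D$ takes $E_0$ onto $\prod_n c_0(D_n)$, which is a copy of $c_0(\Gamma)^\NN$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
Let $Y$ and $K$ be as above, and let $\alpha\Gamma$ be the one-point compactification of the discrete space $\Gamma$. Put
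$$X=K\oplus\alpha\Gamma\qquad\text{and}\qquad X'=K\oplus(\alpha\Gamma\times\NN).$$
By Lemma \ref{K}, the space $X$ is $\kappa$-pseudocompact and $X'$ is a topological sum of countably many $\kappa$-pseudocompact spaces.

Subtracting the value at infinity shows that $C_p(\alpha\Gamma)$ is linearly homeomorphic to $\RR\times c_0(\Gamma)$, and thus to $c_0(\Gamma)$. So $C_p(X)$ is linearly homeomorphic to $C_p(K)\times c_0(\Gamma)$, and $C_p(X')$ to $C_p(K)\times c_0(\Gamma)^\NN$. Proposition \ref{linear} now gives (c). Since continuous linear maps are uniformly continuous, Propositions \ref{linear} and \ref{power} together give (a). Finally, (b) follows from Lemma \ref{finite}, because $|\Gamma|>\kappa$.
\end{proof}

\end{document}
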